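\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Unavoidable singularities]{Unavoidable singularities along the line bundle mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Jacob showed that the line bundle mean curvature flow can become singular in finite time when it starts from a specially chosen metric. We prove that such singularities can be forced by the cohomology class, so that no choice of initial metric avoids them. On every projective manifold, and for every K\"ahler metric, this happens on all high powers of any line bundle which is big but not nef. On compact K\"ahler surfaces we find the exact threshold. There is an explicit class $\beta$ such that some solution exists for all time if $\beta$ is K\"ahler, while every solution becomes singular in finite time if $\beta$ is not nef. We also locate the threshold on the blowup of $\mathbb P^n$, in all dimensions and for all phases.
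\end{abstract}

\maketitle

\section{Introduction}

Consider a real $(1,1)$ class $[\alpha]$ on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$. If $\lambda_1\leq\dots\leq\lambda_n$ are the eigenvalues of $\omega^{-1}\alpha$, the {\it phase} of a representative $\alpha$ is
$$\Theta(\alpha)=\sum_k\arctan\lambda_k,$$
and $\alpha$ solves the {\it deformed Hermitian-Yang-Mills} (dHYM) equation when its phase is a constant $\hat\theta$. For $\hat\theta>(n-2)\frac\pi2$ solvability is governed by inequalities between intersection numbers, which play the role of a stability condition \cite{CJY, C, CLT}.

Jacob and Yau \cite{JY} introduced a parabolic approach to this equation, mirror to the Lagrangian mean curvature flow. Fix $\alpha_0\in[\alpha]$ and write $\alpha_\phi=\alpha_0+\ddb\phi$. Their {\it line bundle mean curvature flow} is
\begin{equation}\label{flow}
\dot\phi_t=\Theta(\alpha_{\phi_t}).
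\end{equation}
One usually subtracts $\hat\theta$ from the right hand side, which has no effect on the forms $\alpha_{\phi_t}$. Every smooth potential $\phi_0$ generates a smooth solution on a maximal interval $[0,T)$. We call the solution {\it immortal} if $T=\infty$, and otherwise say it becomes singular in finite time.

Solutions are known to be immortal when they start near a solution of the dHYM equation \cite{HJ}. They are also immortal when the initial phase is {\it hypercritical}, meaning $\Theta>(n-1)\frac\pi2$, by a theorem of Takahashi \cite{Tak2}. In the other direction, Chan and Jacob \cite{CJ} found an initial metric on the blowup of $\mathbb P^n$ which becomes singular in finite time. That singularity is caused by the shape of the initial metric and has nothing to do with stability, and they suggest that singularities of this kind should be excluded by starting from suitable data. In their paper the failure of stability is only felt at infinite time, along a destabilizing subvariety. Other work outside the stable range, such as \cite{DMS, FYZZ, Liu, Mu}, concerns elliptic problems or flows which exist for all time.

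This leaves a basic question: does every class contain at least one initial metric whose flow is immortal? We show that the answer is no, and that the obstruction is a failure of positivity.

\begin{theorem}\label{big}
Let $X$ be a projective manifold with any K\"ahler metric $\omega$, and let $L$ be a line bundle which is big but not nef. Then for all sufficiently large $k$, every solution of \eqref{flow} in the class $k\,c_1(L)$ becomes singular in finite time. More precisely,
\begin{equation}\label{time}
T\leq C(1+\osc_X\phi_0)
\end{equation}
for a constant $C$ which does not depend on $\phi_0$.
\end{theorem}

Nothing is assumed about the initial metric, or about the singularities of the base locus of $L$. If instead $L$ is ample, then $k\,c_1(L)$ contains a form of hypercritical phase for large $k$, and immortal solutions exist. Thus among big line bundles the dividing line is the boundary of the nef cone. This resembles the theorem of Tian and Zhang \cite{TZ} for the K\"ahler-Ricci flow. The mechanism is different, however, since the class does not move along \eqref{flow}.

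On surfaces there is no need to pass to high powers, and the threshold can be expressed through stability. If $[\alpha]\cdot[\omega]=0$ the harmonic representative has phase zero, so after changing the sign of $[\alpha]$ we may assume $[\alpha]\cdot[\omega]>0$. Let $\hat\theta\in(0,\pi)$ be the argument of $\int_X(\omega+i\alpha)^2$. The dHYM equation is solvable precisely when $[\alpha]+\cot\hat\theta\,[\omega]$ is K\"ahler \cite{JY}, and a curve $C$ is called {\it destabilizing} if this class has negative degree on $C$.

\begin{theorem}\label{surface}
Let $(X,\omega)$ be a compact K\"ahler surface, assume $[\alpha]\cdot[\omega]>0$, and set
$$\beta=[\alpha]+\max\{\cot\hat\theta,0\}\,[\omega].$$
\begin{enumerate}[(1)]
\item If $\beta$ is K\"ahler, then \eqref{flow} has an immortal solution.
\item If $\beta$ is not nef, or equivalently if some destabilizing curve $C$ has $[\alpha]\cdot C<0$, then every solution becomes singular in finite time, and \eqref{time} holds.
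\end{enumerate}
\end{theorem}

Part (1) follows quickly from known results. Part (2) shows that those results already account for every class with an immortal solution, apart from classes for which $\beta$ lies on the boundary of the nef cone. In particular, when $\hat\theta\leq\frac\pi2$ a single destabilizing curve makes every solution singular in finite time. We will also see that these singularities never heal: a weak continuation of the flow must be singular near a destabilizing curve at arbitrarily large times.

Our third result returns to the setting of \cite{CJ}. Let $X$ be the blowup of $\mathbb P^n$ at a point, with exceptional divisor $E$ and hyperplane class $H$. Suppose $\omega\in a[H]-[E]$ has Calabi symmetry, and let $[\alpha]=p[H]-q[E]$. If $q=p/a$ then $q\omega$ solves the dHYM equation, so up to sign we may assume $q<p/a$. Set
$$\theta_E=(n-1)\arctan q+\frac\pi2,\qquad \Delta={\rm Im}\left(e^{-i\theta_E}\big((a+ip)^n-(1+iq)^n\big)\right).$$

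\begin{theorem}\label{calabi}
In this setting, with $n\geq2$, the following hold.
\begin{enumerate}[(1)]
\item If $q\geq0$, or if $n\arctan(p/a)<\theta_E$ and $\Delta<0$, then \eqref{flow} has an immortal solution.
\item If $q<0$, and either $n\arctan(p/a)\geq\theta_E$ or $\Delta>0$, then every solution, symmetric or not, becomes singular in finite time, and \eqref{time} holds.
\end{enumerate}
\end{theorem}

The idea behind all three theorems is to measure one speed in two ways. Suppose $\psi_1$ and $\psi_2$ are potentials with logarithmic poles, whose phases are at least $a_1$ and $a_2$. By the maximum principle $\phi_t-\psi_j$ grows at rate at least $a_j$, and so $\phi_t-\frac12(\psi_1+\psi_2)$ grows at rate at least $\frac12(a_1+a_2)$. On the other hand, a {\it smooth} solution has a mountain pass point between the poles and the rest of the manifold, and there we can bound the phase from above. Near a destabilizing curve the upper bound is the smaller of the two, because $\arctan$ is convex on the negative axis. The two bounds are then incompatible for large $t$.

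Following a min-max value along a flow is familiar from the work of Perelman and of Colding and Minicozzi on finite extinction of the Ricci flow \cite{CM}. The passage from the Morse index to the Levi form goes back to Andreotti and Frankel \cite{AF}. The importance of the sign of the tangential eigenvalue is already visible in \cite[Section 4]{CJ}. On the Lagrangian side, Neves \cite{N} constructs a representative with a finite time singularity in a given Hamiltonian isotopy class, whereas the statements above concern all representatives.

The same argument separates the other two flows whose fixed points solve the dHYM equation. It shows that the tangent Lagrangian phase flow of \cite{Tak1} has no immortal solution on a surface with a destabilizing curve when $\hat\theta<\frac\pi2$. For the flow of Fu, Yau and Zhang \cite{FYZ} the relevant convex function becomes linear, and the obstruction disappears.

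We do not decide the boundary cases. These are the nef and big line bundles which are not ample, the classes on surfaces for which $\beta$ is nef but not K\"ahler, and the case $q<0$, $n\arctan(p/a)<\theta_E$, $\Delta=0$ of Theorem \ref{calabi}. It would also be interesting to know the exact threshold at a fixed scale on a general manifold of dimension $n\geq 3$.

The mountain pass estimate is proved in Section \ref{pass}. Sections \ref{secbig}, \ref{secsurface} and \ref{seccalabi} then treat Theorems \ref{big}, \ref{surface} and \ref{calabi} in turn.

\section{A mountain pass estimate}\label{pass}

Throughout, $\phi_t$ is a smooth solution of \eqref{flow} on $[0,T)$, and $C$ denotes a constant which is independent of $t$ and $\phi_0$.

Given an effective $\mathbb R$-divisor $N=\sum n_iD_i$ on a compact K\"ahler manifold, choose defining sections $s_i$ of the $D_i$ and Hermitian metrics, and put
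$$\sigma_N=\frac1{2\pi}\sum n_i\log|s_i|^2.$$
Away from $\supp N$, the form $\ddb\sigma_N$ agrees with a smooth representative of $-[N]$. By the $\partial\bar\partial$-lemma, any smooth form in $[\alpha]-[N]$ can be written away from $\supp N$ as $\alpha_\psi$, with $\psi-\sigma_N$ smooth.

Our lower bounds come from the usual comparison principle.

\begin{lemma}\label{compare}
Let $W\subset X$ be open, and let $\psi:\overline W\to[-\infty,\infty)$ be continuous, finite and smooth on $W$, with $\Theta(\alpha_\psi)\geq a$ on $W$. If $\phi_t\geq\psi+at+c$ holds at $t=0$, and on $\partial W$ for all $t$, then it holds on $\overline W\times[0,T)$. In particular, if $\psi=-\infty$ on $\partial W$ then
$$\phi_t\geq\psi+at+\inf\phi_0-C.$$
\end{lemma}

\begin{proof}
Otherwise, for some $\epsilon>0$ and $T'<T$, the function $\phi_t-\psi-(a-\epsilon)t-c$ has a negative minimum over $\overline W\times[0,T']$. It is attained at a point of $W$ and a positive time. There $\dot\phi_t\leq a-\epsilon$ and $\alpha_{\phi_t}\geq\alpha_\psi$, which contradicts \eqref{flow}.
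\end{proof}

The upper bounds rest on a fact from Morse theory. Let $\Omega$ be a manifold with a proper continuous map $\sigma:\Omega\to(-\infty,\sigma_0)$. A {\it crossing} is a path $\gamma:(0,1)\to\Omega$ along which $\sigma$ tends to $-\infty$ at one end and to $\sigma_0$ at the other. We assume that crossings exist.

\begin{lemma}\label{morse}
Let $w$ be a smooth function on $\Omega\times[0,T']$ such that $\partial_tw$ is bounded and the sets $\{w\geq c\}$ are compact. Define
$$M(t)=\inf_{\gamma}\,\sup_{\gamma}\,w(\cdot,t),$$
with the infimum taken over all crossings. Suppose that $\partial_tw\geq-b$ at each critical point of $w(\cdot,t)$ where the Hessian has at most one negative eigenvalue. Then $M(T')\geq M(0)-bT'$.
\end{lemma}

\begin{proof}
Every crossing meets the compact set $\{\sigma=\sigma_0-1\}$, so $M$ is finite. It is Lipschitz because $\partial_tw$ is bounded.

First fix $t$, and suppose that all critical points with value near $M=M(t)$ are nondegenerate. We claim that one of those at level $M$ has index one. If not, then for small $\epsilon$ the set $\{w\leq M+\epsilon\}$ is obtained up to homotopy from $\{w\leq M-\epsilon\}$ by attaching cells of dimensions other than one. Two points of the smaller set which are joined in the larger one are then joined in the smaller one. Take a crossing inside $\{w\leq M+\epsilon\}$. Since $w\to-\infty$ at both of its ends, we can replace its middle part and obtain a crossing inside $\{w\leq M-\epsilon\}$. This contradicts the definition of $M$.

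Now choose an immersion $\xi:\Omega\to\mathbb R^m$ with bounded image. For $e\in\mathbb R^m$ let $w^e=w+\langle e,\xi\rangle$, with min-max value $M^e(t)$. By the theorems of Sard and Fubini there is a sequence $e\to0$ for which $w^e(\cdot,t)$ is a Morse function for almost every $t$. We have $M^e\to M$ uniformly, and the points where $|w^e-M^e|\leq1$ lie in a fixed compact set. Having at most one negative eigenvalue is a closed condition. By compactness, $\partial_tw\geq-b-o(1)$ at all index one critical points of $w^e(\cdot,t)$ in this set, uniformly as $e\to0$.

Let $t_0$ be a time at which $w^e(\cdot,t_0)$ is Morse and $M^e$ is differentiable. For $t$ near $t_0$, the critical points with value near $M^e(t)$ lie on finitely many smooth curves $x_i(t)$, along which they are nondegenerate of constant index. By the claim, one curve of index one satisfies $M^e(t)=w^e(x_i(t),t)$ along a sequence $t\to t_0$. Hence
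$$\frac{dM^e}{dt}(t_0)=\partial_tw(x_i(t_0),t_0)\geq-b-o(1).$$
Integrate in $t_0$ and let $e\to0$.
\end{proof}

We will apply this lemma near a compact subset of an auxiliary manifold which maps to $X$.

\begin{definition}\label{barrier}
Let $S$ be a connected complex manifold, $\iota:S\to X$ a holomorphic map, and $Z\subsetneq S$ a nonempty compact set. An {\it upper barrier of speed $b$} along $Z$ is a pair of smooth functions $\sigma,\Psi$ on a punctured neighborhood of $Z$, both tending to $-\infty$ at $Z$, with the following two properties.
\begin{enumerate}[(i)]
\item The function $\sigma$ is plurisubharmonic.
\item Let $x$ lie in the punctured neighborhood, and let $\chi$ be a real $(1,1)$ form at $\iota(x)$. If $\iota^*\chi\leq\iota^*\alpha_0+\ddb\Psi$ on some complex hyperplane in $T_xS$, then $\Theta(\chi)\leq b$.
\end{enumerate}
\end{definition}

After shrinking the neighborhood, the sets $U=Z\cup\{\sigma<\sigma_0\}$ with $\sigma_0\ll0$ are relatively compact in it and form a neighborhood basis of $Z$. By a path {\it from $Z$ to $\partial U$} we mean one whose interior points lie in $U\setminus Z$.

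\begin{proposition}\label{upper}
Fix an upper barrier of speed $b$ and such a set $U$. For every path $\gamma$ from $Z$ to $\partial U$, and every $t<T$,
$$\inf_\gamma\,(\phi_t\circ\iota-\Psi)\leq bt+\sup\phi_0+C.$$
\end{proposition}

\begin{proof}
On $\Omega=U\setminus Z$ set
$$h=-\log\left(1-e^{\sigma-\sigma_0}\right),\qquad w=\Psi-h-\phi_t\circ\iota.$$
The function $h$ is positive and tends to $+\infty$ at $\partial U$. It is plurisubharmonic, being a convex increasing function of $\sigma$. Thus $w$ tends to $-\infty$ at both $Z$ and $\partial U$, and has compact superlevel sets over compact time intervals.

Consider a critical point of $w(\cdot,t)$ where the Hessian has at most one negative eigenvalue. The Hessian is nonnegative on a real hyperplane, and this contains a complex hyperplane $V$. The Levi form of $w$ at a vector $v$ is a positive multiple of ${\rm Hess}\,w(v,v)+{\rm Hess}\,w(Jv,Jv)$, so $\ddb w\geq0$ on $V$. Therefore, on $V$,
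$$\iota^*\alpha_{\phi_t}\leq\iota^*\alpha_0+\ddb\Psi-\ddb h\leq\iota^*\alpha_0+\ddb\Psi.$$
Property (ii) gives $\partial_tw=-\Theta(\alpha_{\phi_t})\geq-b$.

Lemma \ref{morse} now shows $M(t)\geq M(0)-bt$. Since every crossing meets $\{\sigma=\sigma_0-1\}$, we have $M(0)\geq-\sup\phi_0-C$. Finally $h>0$, so $\sup_\gamma(\Psi-\phi_t\circ\iota)\geq M(t)$.
\end{proof}

When $S$ is a surface, upper barriers can be produced from intersection numbers alone. We need the following special case of \cite[Proposition 3.3]{DP}, and recall its proof.

\begin{lemma}\label{near}
Let $Z$ be a compact curve in a compact K\"ahler surface $S$, and $B$ a closed real $(1,1)$ form with positive degree on every component of $Z$. Then $B+\ddb u$ is positive near $Z$ for some $u\in C^\infty(S)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the singular set of $Z$. Choose a smooth function $\ell$ on $S\setminus\Sigma$ which equals $\log|z|^2$ in coordinates centered at each point of $\Sigma$. On the normalization of $Z$ solve $B+\ddb f>0$. For small $\epsilon$, the function $g=f+\epsilon\ell$ satisfies $B+\ddb g>0$ on $Z\setminus\Sigma$ and tends to $-\infty$ at $\Sigma$.

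On a small ball around each point of $\Sigma$ choose $u_0$ with $B+\ddb u_0>0$. After subtracting a constant, $u_0<g$ on $Z$ near the boundary of the ball, while $u_0>g$ on $Z$ near its center. Extend $g$ to a neighborhood of a large compact part of $Z\setminus\Sigma$, and add a large multiple of the squared distance to $Z$, so that $B+\ddb g$ is positive in all directions there. On a thin neighborhood of $Z$, the regularized maximum of $g$ and $u_0$ has the required property. Extend it to $S$ with a cutoff.
\end{proof}

\begin{lemma}\label{curves}
Let $S$ be a compact K\"ahler surface and $\iota:S\to X$ a holomorphic map. Let $Z=C_1\cup\dots\cup C_r\subset S$ be a curve with negative definite intersection matrix.
\begin{enumerate}[(1)]
\item If $N=\sum n_iC_i$ satisfies $N\cdot C_i<0$ for all $i$, then all $n_i$ are positive.
\item Suppose $N=\sum n_iC_i$ has positive coefficients, $y\in\mathbb R$, and
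$$\big(\iota^*[\alpha]-y\,\iota^*[\omega]-N\big)\cdot C_i<0\qquad\text{for all }i.$$
Then there is an upper barrier along $Z$ of speed $(n-1)\frac\pi2+\arctan y$, with $\Psi-\sigma_N$ smooth near $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $N=N^+-N^-$ with $N^\pm$ effective and without common components. If $N^-\neq0$ then $N\cdot N^-=N^+\cdot N^--(N^-)^2>0$, contrary to the hypothesis. So $N$ is effective, and $n_i=0$ would give $N\cdot C_i\geq0$.

For (2), let $N_0$ solve $N_0\cdot C_i=-1$ for all $i$. It has positive coefficients by (1). Lemma \ref{near}, applied to $-[N_0]$, gives a function $\sigma$ which is plurisubharmonic near $Z$ and differs from $\sigma_{N_0}$ by a smooth function. Applied to $y\,\iota^*[\omega]-\iota^*[\alpha]+[N]$, it gives $\Psi$ with $\Psi-\sigma_N$ smooth and
$$\iota^*\alpha_0+\ddb\Psi<y\,\iota^*\omega$$
on a punctured neighborhood of $Z$. If $\chi$ is as in Definition \ref{barrier}, then $\iota^*\chi<y\,\iota^*\omega$ on a complex line. The inequality is strict, so $d\iota$ does not vanish on this line, and the smallest eigenvalue of $\chi$ is less than $y$. Each of the other $n-1$ eigenvalues contributes less than $\frac\pi2$ to the phase.
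\end{proof}

\section{Big line bundles}\label{secbig}

To use Lemma \ref{curves} on a manifold of higher dimension, we need a surface which detects nearly the full multiplicity of the base locus of $L$. Because Proposition \ref{upper} holds for each individual path, it is enough to achieve this along one curve in the surface.

We use three facts about a big line bundle $L$ on a projective manifold.
\begin{enumerate}[(a)]
\item There are birational morphisms $\mu:X'\to X$, with $X'$ smooth and projective, and decompositions $\mu^*L\sim_{\mathbb Q}A+F$ into $\mathbb Q$-divisors, with $A$ ample and $F$ effective, such that $A^n\to\vol(L)$. Along any such sequence $A^{n-1}\cdot F\to0$. These are Fujita's approximation theorem \cite[Theorem 11.4.4]{Laz} and the orthogonality estimate \cite[Theorem 4.1]{BDPP}.
\item If $L$ is not nef, there are $x\in X$ and $\nu>0$ such that every effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}L$ has multiplicity at least $\nu$ at $x$ \cite{B, ELMNP}.
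\item On a surface, $L$ has a Zariski decomposition $P+N$. Here $P$ is nef, $N$ is effective with negative definite intersection matrix, and $P$ has degree zero on each component of $N$. Moreover $N\leq F$ whenever $F$ is effective and $L-F$ is nef \cite{B}.
\end{enumerate}

\begin{proposition}\label{detect}
Let $L$ be big and not nef, and let $0<\tau<1$. There exist a decomposition $\mu^*L\sim_{\mathbb Q}A+F$ as in (a), a smooth connected surface $S\subset X'$ not contained in $\supp F$, and an irreducible curve $C_0\subset S$, such that the negative part $N$ of $\mu^*L|_S$ satisfies
$${\rm mult}_{C_0}N>\tau\,{\rm mult}_{C_0}(F|_S).$$
\end{proposition}

\begin{proof}
Note that $n\geq2$, since big line bundles on curves are ample. Fix a very ample $H$ with $H\pm L$ ample, and omit $\mu^*$ from the notation. Take a sequence of decompositions as in (a), with $A^n\geq\frac12\vol(L)$. Since $H-A=(H-L)+F$ is pseudoeffective,
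\begin{equation}\label{mixed}
H^n\geq A\cdot H^{n-1}\geq\dots\geq A^n\geq\tfrac12\vol(L).
\end{equation}
Consider the numbers
$$e_j=F\cdot A^j\cdot H^{n-1-j},\qquad 0\leq j\leq n-1.$$
They are nonnegative, and bounded because $H-F=(H-L)+A$ is nef. Passing to a subsequence, we may assume they converge. By (a), $e_{n-1}\to0$.

We claim that they do not all tend to zero. Take $x$ and $\nu$ from (b), and decrease $\nu$ so that $L+H-\nu E_x$ is ample on the blowup of $X$ at $x$. A general member of a large multiple of $A$ does not contain the center of the valuation ${\rm ord}_x$ on $X'$. Hence (b) gives ${\rm ord}_x(F)\geq\nu$. For divisible $m$, sections of $m(A+H)$ therefore inject into the sections of $m(L+H)$ vanishing to order at least $m\nu$ at $x$. Comparing volumes, $(A+H)^n\leq(L+H)^n-\nu^n$. Since $L+H$ and $2H-(L+H)$ are nef,
$$\nu^n\leq(L+H)^n-(A+H)^n=\sum_{i=0}^{n-1}F\cdot(L+H)^i\cdot(A+H)^{n-1-i}\leq C\sum_je_j.$$
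This proves the claim. Let $j\leq n-2$ be the largest index for which $e_j$ has a positive limit.

Choose $d$ with $dA$ very ample. Let $S$ be the intersection of $j$ general members of $|dA|$ and $n-2-j$ general members of $|H|$. By Bertini's theorem $S$ is smooth, connected, and not contained in $\supp F$. Divide the intersection form of $S$ by $d^j$. Then, on $S$,
$$F\cdot H=e_j,\qquad F\cdot A=e_{j+1}\to0,$$
while $A^2$ and $A\cdot H$ are bounded above and below by \eqref{mixed}.

Let $L|_S=P+N$ be the Zariski decomposition. By (c), the divisor $G=F|_S-N$ is effective, and $P\equiv A+G$. Put $g=G\cdot A$, so that $0\leq g\leq e_{j+1}$. Since $P$ is nef,
$$G^2=P\cdot G-g\geq-g.$$
Let $G^\perp$ and $H^\perp$ be the components of $G$ and $H$ orthogonal to $A$. Then
$$-(G^\perp)^2\leq g+\frac{g^2}{A^2},\qquad-(H^\perp)^2\leq\frac{(A\cdot H)^2}{A^2}.$$
The intersection form is negative definite on $A^\perp$ by the Hodge index theorem, so the Cauchy-Schwarz inequality gives
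$$G\cdot H=\frac{g\,(A\cdot H)}{A^2}+G^\perp\cdot H^\perp\leq C(g+\sqrt g)\longrightarrow0.$$
Far along the sequence we thus have $G\cdot H<(1-\tau)F\cdot H$. As $H$ is nef, some curve $C_0$ has ${\rm mult}_{C_0}G<(1-\tau)\,{\rm mult}_{C_0}(F|_S)$, which is the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
Apply Proposition \ref{detect} with $\tau=1-\frac1{4n}$, and let $\iota=\mu|_S$. Fix a form $\eta\in c_1(L)$. We take $\alpha_0=k\eta$ as background form; another choice only changes the constant in \eqref{time}.

We begin with the lower bound. Any curve contracted by $\mu$ has positive degree on $A$, hence negative degree on $F$, and so lies in $\supp F$. Therefore $\mu$ identifies $X'\setminus\supp F$ with an open set $W\subset X$. Choose a K\"ahler form in the class of $A$, and $\epsilon>0$ such that this form is at least $\epsilon\mu^*\omega$. We obtain a function $\psi$ on $W$, with $\psi-\sigma_F$ smooth on $X'$, such that $\eta+\ddb\psi\geq\epsilon\omega$. Lemma \ref{compare} gives
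$$\phi_t\geq k\psi+n\arctan(k\epsilon)\,t+\inf\phi_0-C.$$
We also have the trivial bound $\phi_t\geq-n\frac\pi2t+\inf\phi_0$. Averaging the two with weights $\tau$ and $1-\tau$,
\begin{equation}\label{lowerbig}
\phi_t\geq\tau k\psi+b_kt+\inf\phi_0-C,\qquad b_k=\tau n\arctan(k\epsilon)-(1-\tau)n\frac\pi2.
\end{equation}
As $k\to\infty$ we have $b_k\to n\frac\pi2-\frac\pi4$. Fix $k$ so large that $b_k>(n-1)\frac\pi2$.

For the upper bound, let $Z=\supp N\subset S$, which contains $C_0$ and is contained in $\supp F$. Let $N_0$ be the divisor supported on $Z$ with degree $-1$ on each component of $Z$. For small $\delta>0$ the divisor $N'=N-\delta N_0$ has positive coefficients, and still satisfies
\begin{equation}\label{multineq}
{\rm mult}_{C_0}N'>\tau\,{\rm mult}_{C_0}(F|_S).
\end{equation}
The class $\iota^*L-N'=P+\delta N_0$ has degree $-\delta$ on each component of $Z$. By Lemma \ref{curves} with $y=0$, there is an upper barrier of speed $(n-1)\frac\pi2$ with $\Psi-k\sigma_{N'}$ smooth. Fix a set $U$ as in Proposition \ref{upper}, small enough that $\overline U\neq S$.

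Choose a path $\gamma$ from $Z$ to $\partial U$ which leaves a general point of $C_0$ transversally and does not meet $\supp F$ again. This is possible because $S\setminus\supp F$ is connected. By \eqref{multineq}, the function $\Psi-\tau k\,\psi\circ\iota$ is bounded above along $\gamma$. So \eqref{lowerbig} and Proposition \ref{upper} give
$$b_kt+\inf\phi_0-C\leq\inf_\gamma\,(\phi_t\circ\iota-\Psi)\leq(n-1)\frac\pi2\,t+\sup\phi_0+C$$
for all $t<T$. This implies \eqref{time}.
\end{proof}

\section{K\"ahler surfaces}\label{secsurface}

In this section $n=2$ and $[\alpha]\cdot[\omega]>0$. We drop the brackets in intersection numbers, and write
$$\theta(y)=\frac\pi2+\arctan y,\qquad\hat y=-\cot\hat\theta=\frac{\alpha^2-\omega^2}{2\,\alpha\cdot\omega}.$$
Thus $\theta(\hat y)=\hat\theta$ and $\beta=[\alpha]-\min\{\hat y,0\}[\omega]$. For any $y$,
\begin{equation}\label{square}
(\alpha-y\omega)^2-(1+y^2)\,\omega^2=2(\hat y-y)\,\alpha\cdot\omega.
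\end{equation}
The Hodge index inequality $(\alpha\cdot\omega)^2\geq\alpha^2\,\omega^2$ also gives $(\alpha-y\omega)\cdot\omega>0$ for $y\leq\hat y$.

We recall two results about a class $\kappa$ with $\kappa^2>0$ and $\kappa\cdot\omega>0$. Such a class is K\"ahler if it has positive degree on every curve \cite{Bu, La}. In any case, it is the sum of a K\"ahler class and an effective $\mathbb R$-divisor \cite[Proposition 4.5]{SW}. The first result shows that $\beta$ fails to be nef exactly when it has negative degree on some curve, which is the equivalence stated in Theorem \ref{surface}.

\begin{lemma}\label{yau}
Let $[\chi]$ be a real $(1,1)$ class and $y\in\mathbb R$. Suppose that $\kappa=[\chi]-y[\omega]$ is K\"ahler and $\kappa^2>(1+y^2)\,\omega^2$. Then $[\chi]$ has a representative with $\Theta>\theta(y)$.
\end{lemma}

\begin{proof}
By Yau's theorem \cite{Y}, $\kappa$ contains a K\"ahler form whose square is a constant multiple of $\omega^2$. Adding $y\omega$, we get a form in $[\chi]$ with $\lambda_1,\lambda_2>y$ and $(\lambda_1-y)(\lambda_2-y)>1+y^2$. Now
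$$\sqrt{1+y^2}\;{\rm Im}\left(e^{-i\theta(y)}(1+i\lambda_1)(1+i\lambda_2)\right)=(\lambda_1-y)(\lambda_2-y)-(1+y^2).$$
So $\sin(\Theta-\theta(y))>0$. Since $2\arctan y<\Theta<\pi$, we have $|\Theta-\theta(y)|<\pi$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Suppose first that $\beta$ is K\"ahler. If $\hat y\leq0$, the dHYM equation has a solution \cite{JY}, and the flow starting there is immortal. If $\hat y>0$, then $[\alpha]$ is K\"ahler and $\alpha^2>\omega^2$. Lemma \ref{yau} with $y=0$ provides a representative of hypercritical phase, whose flow is immortal by \cite{Tak2}.

Now suppose $\beta$ is not nef. The class $[\alpha]-\hat y[\omega]$ is the sum of a K\"ahler class and an effective divisor, so only finitely many irreducible curves $C$ have $\alpha\cdot C\leq\hat y\,\omega\cdot C$. Hence
$$q=\min_C\frac{\alpha\cdot C}{\omega\cdot C}<\min\{\hat y,0\}$$
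is attained by finitely many irreducible curves $C_1,\dots,C_r$. Moreover, there is $c>0$ such that $\alpha\cdot C\geq(q+c)\,\omega\cdot C$ for all other irreducible curves. Let $Z=C_1\cup\dots\cup C_r$.

The $C_i$ are orthogonal to $[\alpha]-q[\omega]$, which has positive square by \eqref{square}. By the Hodge index theorem the intersection form is negative definite on the span of their classes. These classes are linearly independent. Indeed, a relation would give numerically equivalent effective divisors $D^+\equiv D^-$ without common components. Then $(D^+)^2=D^+\cdot D^-\geq0$, so $D^\pm\equiv0$, and $D^\pm=0$ because $\omega$ is K\"ahler. We may therefore define $N=\sum n_iC_i$ by
$$N\cdot C_i=-\omega\cdot C_i,\qquad i=1,\dots,r,$$
and all $n_i$ are positive by Lemma \ref{curves}. The class $[\alpha]-s[N]$ has degree $(q+s)\,\omega\cdot C_i$ on every $C_i$.

For $0<\epsilon<s$, consider
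$$\kappa=[\alpha]-s[N]-y[\omega],\qquad y=q+s-\epsilon.$$
It has degree $\epsilon\,\omega\cdot C_i>0$ on $C_i$. If $s$ is small, it has positive degree on all other curves as well, since $N\cdot C$ is bounded by a fixed multiple of $\omega\cdot C$. By \eqref{square} and continuity, we also have $\kappa\cdot\omega>0$ and $\kappa^2>(1+y^2)\,\omega^2$ for small $s$. Thus $\kappa$ is K\"ahler and Lemma \ref{yau} applies. It gives a function $\psi_s$, with $\psi_s-s\sigma_N$ smooth, whose phase on $X\setminus Z$ exceeds $\theta(q+s-\epsilon)$. By Lemma \ref{compare},
\begin{equation}\label{lowers}
\phi_t\geq\psi_s+\theta(q+s-\epsilon)\,t+\inf\phi_0-C.
\end{equation}

Fix $\delta>0$ so small that \eqref{lowers} is available for $s\leq3\delta$, and $q+3\delta<\min\{\hat y,0\}$. The function $\theta$ is strictly convex on the negative axis. So for small $\epsilon\in(0,\delta)$,
\begin{equation}\label{gap}
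b:=\theta(q+2\delta+\epsilon)<\frac{\theta(q+\delta-\epsilon)+\theta(q+3\delta-\epsilon)}2=:b'.
\end{equation}
Apply Lemma \ref{curves} with $S=X$, the divisor $2\delta N$, and $y=q+2\delta+\epsilon$. We obtain an upper barrier of speed $b$ with $\Psi-2\delta\sigma_N$ smooth. Then $\Psi-\frac12(\psi_\delta+\psi_{3\delta})$ is bounded near $Z$. Average \eqref{lowers} over $s=\delta$ and $s=3\delta$, and compare with Proposition \ref{upper}. For any path $\gamma$ from $Z$ to $\partial U$ and all $t<T$,
$$b't+\inf\phi_0-C\leq\inf_\gamma\,(\phi_t-\Psi)\leq bt+\sup\phi_0+C.$$
Since $b<b'$, this proves \eqref{time}.
\end{proof}

We remark that the proof locates the singularities. Proposition \ref{upper} uses the equation only near $\overline U$, where $U$ is an arbitrarily small neighborhood of $Z$. Lemma \ref{compare} holds, with the same proof, for continuous viscosity solutions. Finally, the argument may be started at any time $t_0$. It follows that a viscosity solution of \eqref{flow} on $X\times[0,\infty)$ is not smooth on $U\times[t_0,\infty)$, for any neighborhood $U$ of $Z$ and any $t_0$.

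Taking products, we see that the hypercritical bound in Takahashi's theorem cannot be lowered, even if one is free to choose the initial metric.

\begin{corollary}
Let $n\geq2$ and $\theta_0<(n-1)\frac\pi2$. There is a projective manifold $(X,\omega)$ of dimension $n$, and a class containing a form with $\Theta>\theta_0$, in which no solution of \eqref{flow} is immortal.
\end{corollary}

\begin{proof}
Let $S$ be the blowup of $\mathbb P^2$ at a point, with $[\omega_S]=2[H]-[E]$ and $[\alpha_S]=p[H]-q[E]$. Take $q<0$ close to zero and $p$ large. Then $\hat y>0$, and in the proof above $Z=E$, with minimal ratio $q$. By Lemma \ref{yau} and \eqref{square}, $[\alpha_S]$ contains a form of phase greater than $\theta(2q)$.

On $X=S\times\mathbb P^{n-2}$ consider the metric $\omega_S+\omega_{FS}$ and the class $[\alpha_S]+k[\omega_{FS}]$. The class contains a form of phase greater than $\theta(2q)+(n-2)\arctan k$. This exceeds $\theta_0$ when $|q|$ is small and $k$ is large. The lower bounds \eqref{lowers} hold on $X$ with their speeds increased by $(n-2)\arctan k$. Lemma \ref{curves}, applied to the inclusion of $S\times\{pt\}$, gives an upper barrier of speed $b+(n-2)\frac\pi2$. For large $k$ the strict inequality \eqref{gap} persists, and we conclude as before.
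\end{proof}

Next we turn to the tangent Lagrangian phase flow $\dot\phi_t=\tan(\Theta(\alpha_{\phi_t})-\hat\theta)$ of \cite{Tak1}, which is defined when $|\Theta-\hat\theta|<\frac\pi2$.

\begin{corollary}
Suppose that $n=2$, that $0<\hat\theta<\frac\pi2$, and that there is a destabilizing curve. Then the tangent Lagrangian phase flow has no immortal solution.
\end{corollary}

\begin{proof}
Let $\Phi(\Theta)=\tan(\Theta-\hat\theta)$, which is increasing. For the flow $\dot\phi_t=\Phi(\Theta)$, the proofs of Lemma \ref{compare} and Proposition \ref{upper} go through with speeds $\Phi(a)$ and $\Phi(b)$, provided that $a$ and $b$ lie in the domain of $\Phi$. The angles in \eqref{gap} can be taken in $(0,\hat\theta)$, so they do. Here $\hat y<0$, and
$$\Phi(\theta(y))=\frac{y-\hat y}{1+y\hat y}$$
is strictly convex for $y<\hat y$. So \eqref{gap} holds with $\Phi\circ\theta$ in place of $\theta$, and the rest of the proof is unchanged.
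\end{proof}

For the flow of \cite{FYZ} the corresponding function is $\cot(\pi-\theta(y))=y$, up to a constant, and there is no gap in \eqref{gap}.

\section{Calabi symmetry}\label{seccalabi}

Let $X$ be the blowup of $\mathbb P^n$ at a point. We recall the Calabi ansatz from \cite[Section 2]{CJ}, suppressing a common factor of $2\pi$ in the classes. On $X\setminus(E\cup H)\cong\mathbb C^n\setminus\{0\}$ let $\rho=\log|z|^2$ and $\omega=\ddb u(\rho)$. The coordinate $x=u'(\rho)$ ranges over $(1,a)$, with $E=\{x=1\}$. The function $g(x)=u''(\rho)$ is smooth on $[1,a]$, positive in the interior, and has simple zeros at the endpoints.

A symmetric form $\ddb v(\rho)$ in $p[H]-q[E]$ corresponds to a smooth function $f(x)=v'(\rho)$ on $[1,a]$ with $f(1)=q$ and $f(a)=p$. Its eigenvalues are $f/x$, with multiplicity $n-1$, and $f'$. The flow preserves the symmetry and becomes
\begin{equation}\label{oned}
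\dot f=g\,\partial_x\Theta,\qquad\Theta=(n-1)\arctan\frac fx+\arctan f'.
\end{equation}
We take a symmetric background form $\alpha_0=\ddb v_0$.

Graphs of constant phase $\theta$ lie on level sets of ${\rm Im}(e^{-i\theta}(x+if)^n)$. Jacob and Sheu \cite{JS} used this to solve the dHYM equation on $X$, and the first half of the next lemma is contained in their work.

\begin{lemma}\label{shoot}
If $n\arctan(p/a)<\theta_E$ and $\Delta<0$, then the dHYM equation has a solution. If $n\arctan(p/a)\geq\theta_E$ or $\Delta>0$, then there is a smooth function $f$ on $[1,a]$ with $f(1)>q$ and $f(a)=p$, whose phase is a constant $\theta'>\theta_E$.
\end{lemma}

\begin{proof}
Let $t_1=\arctan q$ and $t_2=\arctan(p/a)$, so that $t_1<t_2$. If $nt_2>\theta_E$, take $f=px/a$. From now on assume $nt_2\leq\theta_E$.

For $nt_2<\theta<nt_1+\pi$, define a curve $z=re^{it}$ through $a+ip$ by
$$r^n\sin(\theta-nt)=|a+ip|^n\sin(\theta-nt_2),\qquad t_1\leq t\leq t_2.$$
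Note that $\theta_E<nt_1+\pi$. The tangent vector $dz/dt$ has argument $\theta-(n-1)t$, which is greater than $t$. So the curve is a smooth graph of phase $\theta$, with $x$ increasing in $t$, wherever $(n-1)t>\theta-\frac\pi2$. For $\theta<\theta_E$ this holds on all of $[t_1,t_2]$, and for $\theta=\theta_E$ it holds on $(t_1,t_2]$. Let $x(\theta)$ be the $x$-coordinate of the endpoint $t=t_1$. Then $x(\theta)\to0$ as $\theta$ decreases to $nt_2$. If $nt_2<\theta_E$, the sign of $x(\theta_E)-1$ is that of $-\Delta$.

When $nt_2<\theta_E$ and $\Delta<0$, some $\theta<\theta_E$ has $x(\theta)=1$. The corresponding graph joins $(1,q)$ to $(a,p)$ and solves the dHYM equation.

When $nt_2<\theta_E$ and $\Delta>0$, the curve for $\theta_E$ crosses the line $x=1$ transversally above $(1,q)$. The same is then true for a slightly larger $\theta'$. When $nt_2=\theta_E$, the curve for $\theta'$ slightly larger than $\theta_E$ crosses this line at a parameter $t$ close to $t_2$. In both cases the part of the curve over $[1,a]$ is the required graph.
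\end{proof}

\begin{proposition}\label{immortal}
If $0\leq q<p/a$ and $f_0/x$ is nondecreasing, then the solution of \eqref{oned} starting at $f_0$ is immortal.
\end{proposition}

\begin{proof}
By \eqref{oned}, the ratio $m=f/x$ satisfies an equation $\dot m=Am''+Bm'$, where $A\geq0$ and both $A$ and $B$ are smooth and vanish at the endpoints. The maximum principle gives $q\leq m\leq p/a$, so $m'\geq0$ at both endpoints. Differentiating the equation and applying the maximum principle again, $m'\geq0$ everywhere. Thus $f'\geq f/x\geq0$ for as long as the solution exists.

We bound $f'$ from above as in \cite[Section 4]{CJ}. We have
$$\dot f'=g'\,\partial_x\Theta+g\,\partial_x^2\Theta,\qquad\partial_x\Theta=\frac{f''}{1+f'^2}+(n-1)\frac{xf'-f}{x^2+f^2}.$$
Consider a point where $f'$ is maximal over $[1,a]$. There $g'f''\leq0$, whether or not the point is an endpoint, and so $g'\partial_x\Theta\leq Cf'$. At an endpoint $g=0$. At an interior maximum
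$$\partial_x^2\Theta=\frac{f'''}{1+f'^2}-2(n-1)\frac{(xf'-f)(x+ff')}{(x^2+f^2)^2}\leq0.$$
Hence $\max f'$ grows at most exponentially.

On any finite time interval the forms $\alpha_{\phi_t}$ are therefore semipositive and bounded. The function $\Theta$ is concave on semipositive Hermitian matrices, so \eqref{flow} is uniformly parabolic and concave along the solution. The Evans-Krylov and Schauder estimates now extend the flow past any finite time, as in the hypercritical case \cite{JY, Tak2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{calabi}]
Part (1) follows from Lemma \ref{shoot} and Proposition \ref{immortal}.

For part (2), take $f$ and $\theta'>\theta_E$ from Lemma \ref{shoot}, and let $v'=f(u')$. The function $v-v_0$ is smooth on $X\setminus E$. Near $E$ it equals $(f(1)-q)\rho+O(1)$, so it tends to $-\infty$. By Lemma \ref{compare},
\begin{equation}\label{outside}
\phi_t\geq v-v_0+\theta't+\inf\phi_0-C.
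\end{equation}

Let $\theta_n(y)=(n-1)\arctan y+\frac\pi2$, so that $\theta_n(q)=\theta_E$. Choose $\delta>0$ with $q+3\delta<0$ and $\theta_n(q+3\delta)<\theta'$, and set $y_j=q+j\delta$. By strict convexity there is $\epsilon>0$ with
$$b:=\theta_n(y_2)+\epsilon<\frac{\theta_n(y_1)+\theta_n(y_3)}2-\epsilon=:b'.$$
For a large constant $K$, define near $E$
$$\psi_j=y_j\rho+Ke^\rho-v_0\quad(j=1,3),\qquad\Psi=y_2\rho-Ke^\rho-v_0.$$
All three functions tend to $-\infty$ at $E$. As we approach $E$, the eigenvalues of $\ddb(y\rho\pm Ke^\rho)$ converge to $y$, with multiplicity $n-1$, and to $\pm K/c_0$, where $c_0=\lim_{\rho\to-\infty}e^{-\rho}u''>0$. So for large $K$ we have $\Theta(\alpha_{\psi_j})\geq\theta_n(y_j)-\epsilon$ near $E$.

If $\chi\leq\alpha_\Psi$ on a complex hyperplane, then eigenvalue interlacing gives $\lambda_i(\chi)\leq\lambda_{i+1}(\alpha_\Psi)$ for $i\leq n-1$. For large $K$ the $n-1$ largest eigenvalues of $\alpha_\Psi$ are close to $y_2$ near $E$, and so $\Theta(\chi)\leq b$. Thus $\sigma=\rho$ and $\Psi$ form an upper barrier of speed $b$ along $E$, with $S=X$.

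Fix a small neighborhood $U=E\cup\{\rho<\rho_0\}$ on whose closure these inequalities hold. Since $\theta'>\theta_n(y_j)$, estimate \eqref{outside} supplies the boundary condition for Lemma \ref{compare} on $U\setminus E$. We obtain
$$\phi_t\geq\psi_j+(\theta_n(y_j)-\epsilon)\,t+\inf\phi_0-C\qquad\text{on }U\setminus E,\quad j=1,3.$$
The difference $\Psi-\frac12(\psi_1+\psi_3)$ is bounded on $U\setminus E$. Averaging the two inequalities and applying Proposition \ref{upper}, we conclude that $(b'-b)\,t\leq\osc_X\phi_0+C$ for all $t<T$. This proves \eqref{time}.
\end{proof}

\end{document}
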